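\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Bb}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Bc}{\overline{\mathcal B}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Composition without groupoids]{Boutet de Monvel operators on Lie manifolds:\\ composition without groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bohlen's theorem that the Boutet de Monvel operators of order and type zero on a Lie manifold with boundary form a $*$-algebra. It rests on the symbol calculus in $\Rr^n$ and on flows of vector fields, and it applies to every Lie structure. We also deduce the parametrix theorem.

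\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte, sans groupo\"{\i}des, du th\'eor\`eme de composition de Bohlen pour les op\'erateurs de Boutet de Monvel sur une vari\'et\'e de Lie \`a bord. Nous en d\'eduisons l'existence de param\'etrix.
\end{abstract}

\maketitle

\section{Introduction}

Pseudodifferential calculi on singular spaces are usually easier to define than to compose. For Lie manifolds, Ammann, Lauter and Nistor \cite{ALN} obtained the composition theorem by integrating the Lie algebroid \cite{CF} and representing the groupoid calculus of \cite{NWX}. Bohlen carried this method over to Boutet de Monvel's algebra \cite{BM} on a Lie manifold $(X,\V)$ with boundary $Y$ and double $M$. His main results \cite[Thms.~5.2, 5.4]{B1} say that the extended calculus $\B^{0,0}_{2\V}(M,Y)$ and the truncated calculus $\B^{0,0}_\V(X,Y)$ are $*$-algebras. The proof, given in \cite{B2}, chooses two integrating groupoids and a bibundle between them, builds an equivariant boundary calculus on these, and establishes a representation theorem. A related $C^*$-algebra was constructed by Debord and Skandalis from blow-up groupoids \cite{DS}.

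We prove both results directly, with no assumption on the Lie structure (Theorems \ref{ext} and \ref{trunc}). Flows provide a chart centred at each interior point $z$. An operator supported near the diagonal comes from a symbol exactly when its expression in this chart is smooth in $z$ up to infinity, and this property evidently passes to products. Truncation is then handled by one algebraic identity. From the literature we need only two standard symbol expansions and Seeley's reflection. The classical composition theorem of Boutet de Monvel is not assumed. The parametrix theorem \cite[Thm.~5.6]{B1} is derived afterwards as Theorem \ref{par}.

Several ideas are borrowed. The facts in Section 2 are classical, and the identity just mentioned is Grubb's formula $L(P,Q)=G^+(P)G^-(Q)$ \cite{G1} in matrix form. Testing operators in uniform charts is customary in bounded geometry \cite{Sh}. Our families of charts are a rudimentary form of the bi-submersions of \cite{AS}, and the use of flows in the residual class is due to \cite{ALN}. The Fredholm argument adapts that of Lindner--Seidel \cite{LS} and \v Spakula--Willett \cite{SW}; for the groupoid approach see \cite{CNQ}.

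\section{Boutet de Monvel's calculus in $\Rr^n$}

Symbols are of type $(1,0)$ and compactly supported in the base variable $x$. The base may include parameters from a manifold with corners; this is what we mean by a \emph{smooth family}. Everything below also holds for classical symbols, and we indicate the additions where any are needed. Powers of $2\pi$ are absorbed in the measures. Write $\xi=(\xi',\xi'')\in\Rr^{n-1}\times\Rr^\ell$ and $\lambda=\jb{\xi'}$.

\begin{Def}\label{sym}
\emph{i)} A symbol $a\in S^\mu$ is \emph{flat} if for all $\alpha,\beta,N$
\begin{equation}\label{flat}
|\partial_x^\beta\partial_\xi^\alpha a|\le C\jb\xi^{\mu-|\alpha|}(\lambda/\jb\xi)^N .
\end{equation}
Replacing $\jb\xi^{\mu-|\alpha|}$ by $\lambda^{\mu-|\alpha|}$ gives the same condition.

\emph{ii)} Let $\ell=1$ and $m\in\mathbb Z$. A symbol $p\in S^m$ has the \emph{transmission property} at a hypersurface of the base (cf.\ \cite[Ch.~10]{G2}) if on this hypersurface every $h=\partial_x^\beta\partial_\xi^\alpha p$ satisfies, for all $N\ge0$,
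\begin{equation}\label{tp}
h=\sum_{-N<j\le d}c_j(x,\xi')\,\xi_n^j+O(\lambda^{d+N}|\xi_n|^{-N}),\qquad|\xi_n|\ge\lambda .
\end{equation}
Here $d=m-|\alpha|$, and $c_j$ is a polynomial in $\xi'$ of degree $\le d-j$ with smooth coefficients.
\end{Def}

Both conditions are stable under derivatives, products and multiplication by polynomials in $\xi$ with smooth coefficients. They are stable under linear substitutions in $\xi$ which preserve $\{\xi'=0\}$; in case ii) this is required only over the hypersurface, and one re-expands the powers of $\xi_n$. They are stable under asymptotic sums, because each single estimate holds for all symbols of low enough order. By scaling, they pass to the homogeneous terms of a classical symbol.

\begin{Lem}\label{inv}
Let $k(x,w)=\int e^{iw\xi}a(x,\xi)\,d\xi$. Let $H(x,w)=(H_1(x,w),L(x,w)w)$ be a diffeomorphism near $w=0$ such that $H_1(x,0)=x$ and ${}^tL(x,0)$ is a substitution as above. For a cutoff $f$, the distribution $f\cdot(k\circ H)$ is given by a symbol of the same order, which is flat, has the transmission property, or is classical whenever this holds for $a$.
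\end{Lem}

\begin{proof}
Since $k$ is smooth for $w\ne0$, we may assume $L$ invertible on the support of $f$. A linear substitution gives the amplitude $b=f\,|\det L|^{-1}a(H_1,{}^tL^{-1}\xi)$. By \cite[Lemma 18.2.1]{H} the symbol is asymptotic to $\sum_j(i\partial_w\cdot\partial_\xi)^jb/j!$ at $w=0$. Only the operations listed above occur in this sum.
\end{proof}

A \emph{boundary operator} of order $m$ is given by a flat symbol $a(x',\xi',\sigma,\tau)$ of order $m-\ell/2$ and has the kernel
\[
\int e^{i(x'-y')\xi'}\tilde a(x',\xi',x_n,y_n)\,d\xi',\qquad
\tilde a=\int e^{i(x_n\sigma-y_n\tau)}a\,d\sigma\,d\tau .
\]
The pair $x_n,\sigma$ is omitted if the target is $\Rr^{n-1}$, and the pair $y_n,\tau$ if the source is. We obtain singular Green operators $G$ for $\ell=2$, potential and trace operators $K,T$ for $\ell=1$, and pseudodifferential operators $S$ on $\Rr^{n-1}$ for $\ell=0$. With $s\in\Rr^\ell$ denoting the normal variables, \eqref{flat} is equivalent to
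\begin{equation}\label{sk}
|s^\mu\partial_s^\nu\partial_{x'}^\beta\partial_{\xi'}^\alpha\tilde a|\le C\lambda^{m+\ell/2-|\mu|+|\nu|-|\alpha|}\quad\text{for all multi-indices.}
\end{equation}
For $m\le0$ these operators are $L^2$-bounded, by Fourier expansion in $x'$ and Plancherel's theorem.

On $x_n,y_n\ge0$, the estimates \eqref{sk} define the usual symbol-kernels of type zero. Conversely, a function satisfying \eqref{sk} on a half-line or quadrant extends to $\Rr^\ell$. Indeed, by \cite{Se} there are numbers $b_j$ with $\sum|b_j|2^{jN}<\infty$ and $\sum b_j(-2^j)^N=1$ for all $N\ge0$. The reflection $f(-s)=\sum b_jf(2^js)$, applied in each normal variable, preserves \eqref{sk} and commutes with dilations.

Let $\theta_\pm$ be the characteristic function of $\{\pm x_n>0\}$.

\begin{Lem}\label{loc}
Let $P,Q$ be pseudodifferential operators with the transmission property at $x_n=0$, and let $A,B$ be boundary operators, all of order $\le0$ and with compactly supported kernels. The following holds, also for smooth families.

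i) $PQ$ has the transmission property. Whenever defined, $AB$, $A\theta_-B$, $AP$ and $PA$ are boundary operators. Orders add, and adjoints preserve both classes.

ii) There is a singular Green operator $G$ of the same order as $P$ with $\theta_+P\theta_-=\theta_+G\theta_-$.
\end{Lem}

\begin{proof}
i) Adjoints are covered by Lemma \ref{inv}, and $PQ$ by the expansion $\sum\partial^\alpha_\xi p\,D_x^\alpha q/\alpha!$ of its symbol \cite[Thm.~18.1.8]{H}. Let a hat denote the Fourier transform in $x'$ or $x$. The symbol-kernel of $AB$ and the symbol of $AP$ are
\begin{gather*}
\iint e^{ix'\eta'}\,\tilde a(x',\xi'+\eta',x_n,s)\,\hat{\tilde b}(\eta',\xi',s,y_n)\,ds\,d\eta',\\
\int e^{ix'\eta'}a(x',\xi'+\eta',\sigma,\tau+\eta_n)\,\hat p(\eta,\xi',\tau)\,d\eta .
\end{gather*}
The variable $s$ is absent if the middle space is $\Rr^{n-1}$, and it runs over $\Rr_-$ for $A\theta_-B$. By Peetre's inequality the shifts cost only powers of $\jb\eta$, whereas the second factors decrease rapidly in $\eta$. Integration in $s$ gains $\lambda^{-1}$. Hence the first integral satisfies \eqref{sk} and the second \eqref{flat}. For classical symbols, Taylor's formula in $\eta$ gives the homogeneous expansions. Finally $PA=(A^*P^*)^*$.

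ii) Let $h$ be a transmission symbol of any order $d$, and put $\tilde h=\int e^{iw\xi_n}h\,d\xi_n$. We claim that
\begin{equation}\label{corner}
|\tilde h(x,\xi',w)|\le C\lambda^{d+1}\qquad\text{for }w\neq0,\ |x_n|\le|w| .
\end{equation}
At $x_n=0$, \eqref{tp} and the symbol estimates give, for all $\xi_n$,
\[
h=\sum_{j\ge0}c_j\xi_n^j+\frac{c_{-1}}{\xi_n+i\lambda}+O(\lambda^{d+2}\jb\xi^{-2}).
\]
The polynomial contributes nothing for $w\ne0$, and the other two terms contribute $O(\lambda^{d+1})$. For general $x_n$, expand $h$ in powers of $x_n$ with remainder $x_n^Nh_N$, where $N\ge\max(1,d+2)$. The Taylor coefficients have just been treated, and
\[
|x_n^N\tilde h_N|\le|w^N\tilde h_N|\le\int|\partial_{\xi_n}^Nh_N|\,d\xi_n\le C\lambda^{d+1-N}.
\]
This proves \eqref{corner}.

In the quadrant $x_n>0>y_n$ we have $|x_n|,|y_n|\le x_n-y_n$. Applying \eqref{corner} to $h=\partial_{\xi_n}^j(\xi_n^{j'}\partial_x^\beta\partial_{\xi'}^\alpha p)$ shows that $\tilde p(x,\xi',x_n-y_n)$ satisfies \eqref{sk} there, with $\ell=2$. Its extension defines $G$. The operators $P$ and $G$ are $L^2$-bounded and their kernels agree in the open quadrant, so $\theta_+P\theta_-=\theta_+G\theta_-$. If $p$ is classical, expand it in homogeneous terms and in powers of $x_n$, and apply the same estimate to the remainders.
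\end{proof}

\section{Lie manifolds with boundary}

We work on the double of a Lie manifold with boundary \cite{AIN}, and use only the following data.
\begin{itemize}
\item A compact $n$-manifold with corners $M$, with interior $M_0$.
\item A Lie algebra $2\V=\Gamma(\A)$ of vector fields tangent to all faces. Here $\A\to M$ is a vector bundle whose anchor identifies $\A|_{M_0}$ with $TM_0$. We fix a metric $g$ on $\A$.
\item A function $t\in C^\infty(M)$ with $X=\{t\ge0\}$ and $Y=\{t=0\}$, such that at each point of $Y$ some $V\in2\V$ has $Vt\ne0$.
\end{itemize}
Put $Y_0=Y\cap M_0$, $\A_\partial=\ker dt\subset\A|_Y$ and $\W=\Gamma(\A_\partial)$. Distances, volumes and kernels refer to $g$.

\begin{Def}
Let $U\subset M$ be open and $\Bb\subset\Rr^n$ a ball about $0$. A smooth map $\kappa\colon U\times\Bb\to M$, $(z,v)\mapsto\kappa_z(v)$, is a \emph{chart family} if

\emph{i)} for $z\in U\cap M_0$, $\kappa_z$ is a diffeomorphism onto an open subset of $M_0$;

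\emph{ii)} the vectors $\partial_{v_j}\kappa$ extend to a smooth frame of $\kappa^*\A$ on all of $U\times\Bb$.

\noindent It is \emph{standard} if $\kappa_z(0)=z$ and either $t(\kappa_z(v))=t(z)+v_n$ or $\inf|t\circ\kappa|>0$.
\end{Def}

By ii), the metrics $g_z=\kappa_z^*g$, the fields $\kappa_z^*V$ for $V\in2\V$, and the pull-backs of symbols on $\A^*$ are smooth in $z$ \emph{up to $\partial M$}. The maps $\kappa_z$ themselves degenerate there.

\begin{Lem}\label{charts}
i) For $V\in2\V$ with flow $\Phi_V^s$, the differential $d\Phi^s_V$ extends from $TM_0$ to a smooth flow of automorphisms of $\A$.

ii) Every point of $M$ lies in the set $U$ of a standard chart family.
\end{Lem}

\begin{proof}
i) Take a local frame $V_j$ and write $[V,V_i]=\sum c_{ij}V_j$. The components of $d\Phi_V^s(\zeta)$ solve $\dot\zeta_j=-\sum_ic_{ij}\zeta_i$. This equation is linear, with coefficients smooth up to $\partial M$.

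ii) Choose $V_1,\dots,V_n\in2\V$ forming a frame near the point. If the point is in $Y$, arrange that $V_jt=\delta_{jn}$ nearby. Put
\[
\kappa_z(v)=\Phi_{V_n}^{v_n}\circ\dots\circ\Phi_{V_1}^{v_1}(z).
\]
By i), $\partial_{v_j}\kappa$ is a smooth section of $\kappa^*\A$, and it equals $V_j(z)$ at $v=0$. For small $U$ and $\Bb$ only injectivity remains to be checked.

We use the period bound of Yorke \cite{Y}, as in \cite{D}. The fields $\kappa_z^*V_j$ are a smooth family of frames. By the inverse function theorem, after shrinking $U$ and $\Bb$, any $v,w\in\Bb$ are joined by the time-one flow of $\kappa_z^*W$, where $W=\sum c_jV_j$ and $|c|$ is as small as we like. If $\kappa_z(v)=\kappa_z(w)$, the image path $x(s)$ is a closed orbit of $W$. In coordinates on $M$ we have $\int_0^1\dot x\,ds=0$, whence
\[
\max|\dot x|\le\max|\ddot x|\le C|c|\max|\dot x| .
\]
So $\dot x=0$. For $z\in M_0$ this forces $c=0$ and $v=w$.
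\end{proof}

We fix finitely many standard families whose sets $U$ cover $M$, each defined on a neighbourhood of $\overline U\times\overline\Bb$. They show in passing that $M_0$ and $Y_0$ have bounded geometry; positivity of the injectivity radius was proved with groupoids in \cite{Bu}.

From now on $\Phi$ denotes a finite composition of time-one flows of elements of $2\V$, and $\varphi u=u\circ\Phi$. By Lemma \ref{charts} i), $\Phi$ is bi-Lipschitz, its Jacobian $J$ is smooth and positive on $M$, and $\Phi\circ\kappa$ is a chart family whenever $\kappa$ is.

\section{Quantization}

Each kind of operator comes with a diagonal $\Delta$, a normal bundle $\N$ and a fibration $\Psi$, as in \cite{ALN,B1}.
\begin{itemize}
\item For $P$ we take $\Delta=\Delta_M$, $\N=\A$ and $\Psi(x,\zeta)=(x,\exp_x(-\zeta))$. Symbols have order $m$ and the transmission property at $Y$.
\item For $G,K,T,S$ we take $\Delta=\Delta_Y$ in $M\times M$, $M\times Y$, $Y\times M$, $Y\times Y$. Let $\A_i$ be $\A|_Y$ or $\A_\partial$ according to the $i$-th factor, and let $\N$ be any complement of the diagonal copy of $\A_\partial$ in $\A_1\oplus\A_2$. Put $\Psi(y,\zeta_1,\zeta_2)=(\exp_y\zeta_1,\exp_y\zeta_2)$, using the geodesics of the respective factor. Symbols are flat of order $m-\ell/2$.
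\end{itemize}
The subspace $\{\xi'=0\}$ of $\N^*$ is the annihilator of $\A_\partial$, respectively of the image of $\A_\partial\oplus\A_\partial$ in $\N$. Fix a small $r>0$. An operator $A$ on the interior is \emph{quantized} if its kernel is
\[
k_A=(\chi\,\mathcal F^{-1}a)\circ\Psi^{-1},
\]
where $a$ is such a symbol, $\mathcal F$ is the fibrewise Fourier transform, and $\chi$ is a cutoff supported in $\{|\zeta|<r\}\subset\N$.

\begin{Def}\label{calc}
Let $\J$ be the span of the operators $R\varphi$, where $R$ is a quantized pseudodifferential operator of order $-\infty$ on $M_0$. Let $\gamma$ be restriction to $Y_0$. For integers $m\le0$, the \emph{extended calculus} $\B_{2\V}^{m,0}(M,Y)$ consists of the sums of a quantized matrix of order $m$ and a \emph{residual} matrix,
\[
\begin{pmatrix}P+G&K\\T&S\end{pmatrix}+\begin{pmatrix}R_1&R_2\gamma^*\\ \gamma R_3&\gamma R_4\gamma^*\end{pmatrix},\qquad R_i\in\J .
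\]
We write $\I^m$ for the set of such sums with $P=0$.
\end{Def}

Call an operator \emph{narrow} if its kernel is supported within a sufficiently small distance of its diagonal. The threshold depends only on the finitely many chart families and balls under discussion. We take $r$ well below the threshold for the fixed families. Given a chart family and a ball $\Bb'\Subset\Bb$ about $0$, put
\[
k_z(v,w)=k_A(\kappa_z(v),\kappa_z(w)),\qquad z\in U\cap M_0,\quad v,w\in\Bb' .
\]
In a standard chart, $Y$ is either absent or the hyperplane $v_n=-t(z)$, so Section 2 applies after a translation.

\begin{Lem}\label{crit}
Let $A$ be narrow.

i) If $A$ is quantized, then in each standard family $(k_z)$ extends to a smooth family, $z\in U$, of kernels of the same kind and order in the sense of Section 2. For pseudodifferential operators of order $-\infty$ this holds in every chart family.

ii) Conversely, if $(k_z)$ extends in this way in the fixed standard families, then $A$ is quantized. For $G,K,T,S$ it suffices to consider $z\in U\cap Y$.

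iii) If for $z\in U\cap Y_0$ the $k_z$ agree with a smooth family of boundary kernels only for prescribed signs of $v_n,w_n$, then $k_A$ agrees with a quantized boundary kernel for these signs of $t$.
\end{Lem}

\begin{proof}
i) Short geodesics which meet $\kappa_z(\Bb')$ stay in $\kappa_z(\Bb)$, and $\kappa_z$ is an isometry for $g_z$. Hence $k_z$ is the quantization of the pulled-back symbol by the fibration $\Psi_z$ built from $g_z$ and the pulled-back $\N$. These data are smooth in $z\in U$. Lemma \ref{inv}, with $z$ among the base variables, converts $\Psi_z$ to the linear coordinates of Section 2.

ii) The fibre of $\N$ over $z$ is the fibre over $v=0$ in the chart $\kappa_z$. Therefore
\begin{equation}\label{centre}
k_A(\Psi(z,\zeta))=k_z(\Psi_z(0,\zeta)).
\end{equation}
By Lemma \ref{inv}, $k_z\circ\Psi_z$ is given near $v=0$ by a symbol $a(z,v,\xi)$ of the required kind. So $a(z,0,\xi)$ is a symbol for $A$ over $U$.

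iii) Use the right side of \eqref{centre} as a definition. Multiply it by a cutoff equal to $1$ on the support of $k_A\circ\Psi$, and patch with a partition of unity in $z$. For the prescribed signs, every local piece equals $k_A\circ\Psi$.
\end{proof}

\begin{Lem}\label{res}
i) $\J$ is spanned by the $R\varphi$ with $R$ as narrow as we please. In particular it does not depend on $r$.

ii) $\varphi\J\subset\J$ and $\J^*=\J$.

iii) Quantized matrices of order $-\infty$ are residual.
\end{Lem}

\begin{proof}
i) A quantized $R$ of order $-\infty$ is a finite sum of operators
\begin{equation}\label{elem}
u\mapsto\int f(z,v)\,u(\kappa_z(v))\,dv,\qquad f\in C_c^\infty(U\times\Bb).
\end{equation}
Conversely, \eqref{elem} is quantized if $f$ is supported near $v=0$. Both facts follow on substituting the exponential map of $g_z$ at $0$ for $v$.

Let $(z_0,v_0)\in U\times\Bb$. The fields $\kappa_{z_0}^*V$ span every tangent space of the connected set $\Bb$, so finitely many of their flows carry $0$ to $v_0$ within $\Bb$. The corresponding $\Phi$ satisfies $\Phi\circ\kappa_z=\kappa_z\circ h_z$ near $(z_0,0)$, where $h_z$ is a smooth family of local diffeomorphisms with $h_{z_0}(0)=v_0$. If $f$ is supported close to $(z_0,v_0)$, the substitution $v=h_z(w)$ turns \eqref{elem} into $R'\varphi$ with $R'$ narrow. Now use a partition of unity on the support of $f$.

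ii) The kernel of $\varphi R\varphi^{-1}$ is $k_R(\Phi x,\Phi x')J(x')$. If $R$ is narrow enough, this operator is quantized: apply Lemma \ref{crit} i) to $\Phi\circ\kappa$, and then Lemma \ref{crit} ii) to $\kappa$. With i) this gives $\varphi\J\subset\J$. Next, $(R\varphi)^*=\varphi^{-1}J^{-1}R^*$, and $J^{-1}R^*$ is quantized by Lemma \ref{crit}.

iii) For $G$ this is Lemma \ref{crit}. For $T$ and $S$, localize in $z$ and extend the smooth function $k_z(0,v)$ from $\{z\in Y\}$, respectively $\{z\in Y,\ v_n=0\}$, to $U\times\Bb$. This writes them as $\gamma R$ and $\gamma R\gamma^*$, with $R$ a sum of operators \eqref{elem}. For $K$ take adjoints.
\end{proof}

\begin{Rem}
The note \cite{B1} spells out the definitions for trace operators only. We record how Definition \ref{calc} fills in the rest.

\emph{i)} Flatness is the type zero condition, and by Seeley's reflection it yields every symbol-kernel of type zero after truncation. Some such condition is needed, since $TK$ diverges for the symbols $\jb\xi^{-1/2}$. Orders are normalized for $L^2\oplus L^2$, as closedness under adjoints requires.

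\emph{ii)} By Lemmas \ref{crit} and \ref{res}, $\gamma\J$ is the span of the $T\varphi$ with $T$ a quantized trace operator of order $-\infty$. This is the residual class of \cite[Def.~4.3]{B1}.

\emph{iii)} In \cite{B2}, $\A$ and $\A_\partial$ are integrated by groupoids $\cG$ and $\cG_Y^Y$. When their fibres are connected, \cite[\S3]{ALN} identifies $\J$ and $\Psi_\W^{-\infty}(Y)$ with the kernels in $C_c^\infty(\cG)$ and $C_c^\infty(\cG^Y_Y)$. Then $\gamma\J\gamma^*=\Psi^{-\infty}_\W(Y)$. In general flows on $Y$ alone do not suffice: on an annulus, $TK$ can couple the two boundary circles.

\emph{iv)} Vector bundles are included by taking matrices of operators and compressing with smooth projections.
\end{Rem}

\section{Compositions and Parametrices}

Now let $\theta_\pm$ be the characteristic function of $\{\pm t>0\}$. Put $\Theta_+=\operatorname{diag}(\theta_+,1)$ and $\Theta_-=\operatorname{diag}(\theta_-,0)$. All our operators are properly supported and locally $L^2$-bounded, so they can be composed with these projections.

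\begin{Thm}\label{ext}
The class $\B_{2\V}^{m,0}(M,Y)$ is closed under adjoints, and
\[
\B_{2\V}^{m,0}\,\B_{2\V}^{m',0}\subset\B_{2\V}^{m+m',0},\qquad \I^m\,\Theta_-\,\I^{m'}\subset\I^{m+m'} .
\]
In particular $\B_{2\V}^{0,0}(M,Y)$ is a $*$-algebra.
\end{Thm}

\begin{proof}
Cut off the kernels near the diagonal. By Lemma \ref{res} iii), every element is then a narrow quantized matrix plus a residual one. Adjoints are covered by Lemmas \ref{loc}, \ref{crit} and \ref{res} ii). Let $\pi,\pi'$ range over the rows $(1\ \ 0)$ and $(0\ \ \gamma^*)$. By Lemma \ref{res} i), the residual matrices are spanned by the operators $\pi'^*R\varphi\pi$ with $R$ narrow. We treat the products $AEB$ with $E=1$ and $E=\Theta_-$ together.

\emph{Both factors narrow.} The product of two entries is narrow, about $\Delta_Y$ if one of them is a boundary operator. Near the centre of a standard chart it is the product of the two local operators, cut off to compact support. It is quantized by Lemma \ref{crit} i), Lemma \ref{loc} i) and Lemma \ref{crit} ii).

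\emph{One factor residual.} By taking adjoints we may assume that $A$ is narrow and $B=\pi'^*R\varphi\pi$. The previous case applies to $AE\pi'^*R$, since a compactly supported smooth kernel is also a boundary kernel of order $-\infty$. The result is a quantized column of order $-\infty$. By Lemma \ref{res} iii), its product with $\varphi\pi$ is residual.

\emph{Both factors residual.} Write the first factor as the adjoint of a generator. The product is then
\[
\pi_1^*\varphi_1^*\,(R_1^*\,\mu\,R_2)\,\varphi_2\pi_2,\qquad\mu\in\{0,\ 1,\ \theta_-,\ \gamma^*\gamma\}.
\]
The middle operator is narrow. In a standard chart its kernel is the integral of a smooth function over $\Rr^n$, over $\{v_n<-t(z)\}$ or over $\{v_n=-t(z)\}$, so it is smooth in all variables including $z$. By Lemma \ref{crit} ii) this operator lies in $\J$. By Lemma \ref{res} ii) the product is residual.
\end{proof}

\begin{Def}
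The \emph{truncation} of $A$ is $\cC(A)=\Theta_+A\Theta_+$, regarded as an operator on $X$ and $Y$. The \emph{truncated calculus} is $\B_\V^{m,0}(X,Y)=\cC(\B^{m,0}_{2\V}(M,Y))$.
\end{Def}

\begin{Thm}\label{trunc}
The class $\B_\V^{m,0}(X,Y)$ is closed under adjoints, and $\B_\V^{m,0}\B_\V^{m',0}\subset\B_\V^{m+m',0}$. In particular $\B_\V^{0,0}(X,Y)$ is a $*$-algebra.
\end{Thm}

\begin{proof}
Clearly $\cC(A)^*=\cC(A^*)$. If $P$ is narrow, the kernel of $\theta_+P\theta_-$ is supported near $\Delta_Y$, because a path along which $t$ changes sign meets $Y$. By Lemmas \ref{loc} ii) and \ref{crit} iii), $\theta_+P\theta_-=\theta_+G\theta_-$ for a quantized $G$. Thus for extended operators $A,B$ of orders $m,m'$ there are $A'\in\I^m$ and, by taking adjoints, $B'\in\I^{m'}$ with
\[
\Theta_+A\Theta_-=\Theta_+A'\Theta_-,\qquad\Theta_-B\Theta_+=\Theta_-B'\Theta_+ .
\]
Since $\Theta_+=1-\Theta_-$, we get
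\[
\cC(A)\,\cC(B)=\cC(AB-A'\Theta_-B'),
\]
and Theorem \ref{ext} applies.
\end{proof}

This completes the proof of the main results. We turn to parametrices, for which symbols are taken to be classical. Abbreviate $\B^m=\B_\V^{m,0}(X,Y)$. For integers $k\ge0$ let $\cH^k=H^k_\V(X)\oplus H^k_\W(Y)$, and let $\cH^{-k}$ be its dual. Let $\Bc^{-\infty}$ be the completion of the truncated residual operators for the norms of $\mathcal L(\cH^{-k},\cH^k)$, $k\ge0$, and put $\Bc^0=\B^0+\Bc^{-\infty}$.

Here we use two familiar local facts \cite[Ch.~10]{G2}. First, operators of order and type zero are bounded on $H^k(\Rr^n_+)\oplus H^k(\Rr^{n-1})$, with norm controlled by symbol seminorms. These bounds are uniform in our charts, and Schur's test handles residual kernels. So $\B^0$ acts on $\cH^k$, and by duality on $\cH^{-k}$. Hence $\Bc^{-\infty}$ is a $*$-ideal of $\Bc^0$.

Second, the principal symbol $\sigma$ and the principal boundary symbol $\sigma_\partial$ are well defined and multiplicative. This holds over the interior, hence everywhere by continuity. Recall that $\sigma(A)$ is the leading term $p_0$ over $X$. For $0\ne\xi'\in\A_\partial^*$, the operator $\sigma_\partial(A)$ on $L^2(\Rr_+)\oplus\mathbb C$ is formed from $\theta_+p_0(\xi',D_n)\theta_+$ and the leading symbol-kernels.

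Indicial symbols live on a groupoid. As in \cite[\S1]{B2}, suppose for their definition that $\A$ is integrated by a Hausdorff amenable groupoid $\cG$ with connected fibres $\cG_x$ and $\cG|_{M_0}=M_0\times M_0$. We lift $t$ to $\cG$ by the range map. For a hyperface $F$, the indicial symbol $\mathcal R_F(A)=(A_x)_{x\in F}$ is the restriction to $F$ of the family of operators on the fibres which equals $A$ over the interior. We need only the continuity of this family, in the following form. Let $M_0\ni x_k\to x$. Since the source map is a submersion, larger and larger balls of $\cG_x$ embed in $\cG_{x_k}=M_0$, by maps $\iota_k$ which preserve the sign of $t$ and converge smoothly to the inclusion. Then
\begin{equation}\label{ind}
\langle A_xu,v\rangle=\lim_k\,\langle A\,\iota_{k*}u,\iota_{k*}v\rangle\qquad\text{for compactly supported }u,v\in L^2\oplus L^2 .
\end{equation}

\begin{Def}
An operator $A\in\Bc^0$ is \emph{$\V$-elliptic} if $\sigma(A)$ and $\sigma_\partial(A)$ are invertible at every point. It is \emph{elliptic} if, in addition, $A_x$ is invertible for every $x\in X\cap\partial M$.
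\end{Def}

\begin{Thm}\label{par}
i) If $A\in\Bc^0$ is $\V$-elliptic, there is $B\in\Bc^0$ with $1-AB,\ 1-BA\in\Bc^{-\infty}$. No groupoid is needed for this.

ii) If $A$ is elliptic, then $B\in\Bc^0$ can be chosen so that $1-AB$ and $1-BA$ are compact on $\cH^0$.
\end{Thm}

\begin{proof}
i) We may assume $A\in\B^0$. Inverting the expansion \eqref{tp} shows that $\sigma(A)^{-1}$ has the transmission property, so it equals $\sigma(B_1)$ for some $B_1\in\B^0$. Put $a=\sigma_\partial(A)$ and $b=\sigma_\partial(B_1)$. Then $e=1-ab$ and $e'=1-ba$ are boundary symbols of operators with $\sigma=0$, so their kernels are Schwartz functions. We have
\begin{equation}\label{sandwich}
a^{-1}=b+be+e'a^{-1}e .
\end{equation}
The kernel of the last term is again a Schwartz function, smooth and homogeneous in $\xi'\in\A_\partial^*\setminus0$. Quantizing it, we obtain $B_0\in\B^0$ whose two symbols are inverse to those of $A$.

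Both symbols of $E=1-AB_0$ vanish. Dropping the leading terms therefore does not change the truncated operator; for the boundary operators use Lemma \ref{crit} iii). Thus $E\in\B^{-1}$. Summing symbols asymptotically, we find $B\sim\sum_jB_0E^j$ with $1-AB\in\bigcap_N\B^{-N}$. A left parametrix is found in the same way, and the two agree modulo this ideal.

Finally, fix $k$. For $N$ large, the quantized kernels of order $-N$ are of class $C^{2k}$ on $\N$. Approximating them in $C^{2k}$ by smooth ones gives, by Schur's test, approximations in $\mathcal L(\cH^{-k},\cH^k)$ by residual operators. Hence $\bigcap_N\B^{-N}\subset\Bc^{-\infty}$.

ii) By i), write $BA=1-R$ and $AB=1-R_1$. Put $Zu=(u-Ru,\,ARu)$. Norms are taken in $\cH^0$.

\emph{Localization.} We claim that for each $\delta>0$ there is $D$ with the following property. For every unit vector $u$ there is a unit vector $u'$ with
\begin{equation}\label{onl}
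\operatorname{supp}u'\subset\operatorname{supp}u,\qquad\operatorname{diam}\operatorname{supp}u'\le D,\qquad\|Zu'\|\le\|Zu\|+\delta .
\end{equation}
Amenability \cite[\S2.2]{AR} provides $f\in C_c(\cG)$, of $L^2$-norm one on each range fibre, with $f*f^*$ as close to $1$ as we like on a given compact set. On the interior put $f_w(x)=f(x,w)$. These functions have supports of bounded diameter and $\int|f_w(x)|^2dw=1$. Moreover $\int|f_w(x)-f_w(x')|^2dw$ is as small as we like when $d(x,x')$ is below a given bound.

The operators $R$ and $AR$ are norm limits of residual ones. Schur's test for $L^2(dw)$-valued kernels therefore lets us arrange that $\int\|[Z,f_w]u\|^2dw\le\delta^2$ for all unit vectors $u$. Then
\[
\int\|Zf_wu\|^2dw\le(\|Zu\|+\delta)^2\int\|f_wu\|^2dw ,
\]
so some $u'=f_wu/\|f_wu\|$ satisfies \eqref{onl}.

\emph{The Fredholm property.} Suppose that $Au_k\to0$ for unit vectors $u_k$ tending weakly to $0$. Then $Zu_k\to0$. Since $R$ is locally compact, $u_k\to0$ in norm on compact subsets of $M_0$. After cutting off and passing to a subsequence, the supports of the $u_k$ leave every compact set and $\|Zu_k\|\le2^{-k}$.

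Apply \eqref{onl} to $u_k$ successively with $\delta=2^{-k},\dots,2^{-1}$. We obtain unit vectors $u_{k,k},\dots,u_{k,1}$ with decreasing supports. The support of $u_{k,j}$ has diameter at most $D_j$, independent of $k$, and $\|Zu_{k,j}\|\le2^{1-j}$. Pick $x_k\in\operatorname{supp}u_{k,1}$. Along a subsequence, $x_k\to x\in X\cap\partial M$.

Fix $j$, put $\varepsilon=2^{1-j}$, and choose a residual $R'$ with $\|R-R'\|\le\varepsilon$. The vectors $w_k=R'u_{k,j}$ satisfy
\[
\|w_k\|\ge1-2\varepsilon,\qquad\|Aw_k\|\le(1+\|A\|)\,\varepsilon .
\]
They are bounded in $C^1$ and supported within a fixed distance of $x_k$. By the Arzel\`a--Ascoli theorem, a subsequence of $\iota_k^*w_k$ converges in norm to some $w$. Then $\|w\|\ge1-2\varepsilon$, and $\|A_xw\|\le(1+\|A\|)\varepsilon$ by \eqref{ind}. Since $x$ does not depend on $j$, the operator $A_x$ is not invertible, a contradiction. So $A$ has finite-dimensional kernel and closed range. The same argument applies to $A^*$, and $A$ is Fredholm.

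\emph{The parametrix.} The Moore--Penrose inverse $A^\dagger$ has the form $h(A^*A)A^*$ with $h$ continuous, so it is a norm limit of elements of $\Bc^0$. Hence $RA^\dagger R_1\in\Bc^{-\infty}$. As in \eqref{sandwich}, $A^\dagger$ agrees modulo compact operators with $B+BR_1+RA^\dagger R_1$, and this operator lies in $\Bc^0$.
\end{proof}

\end{document}
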